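\documentclass[preprint]{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pn}[thm]{Proposition}
\newdefinition{dn}{Definition}
\newproof{pf}{Proof}

\newcommand{\fsubset}{\subseteq_\mathrm{fin}}
\newcommand{\low}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\set}[2]{\{\,#1 \mid #2\,\}}
\newcommand{\Con}{\mathrm{CON}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\PM}[1]{\mathrm{M}_{#1}}
\DeclareMathOperator{\ub}{ub}
\DeclareMathOperator{\Idl}{Idl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\nd}{node}

\begin{document}

\title{Information Systems with an Optimal Number of Witnesses\\ Capture L-Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spreen proved that information systems with witnesses capture exactly the L-domains. The number of witnesses needed for this is determined here, for every L-domain. For each cardinal $\kappa\ge 2$, the systems in which every finite set of tokens has a complete set of fewer than $\kappa$ witnesses form a category equivalent to that of the L-domains with an order-theoretic property $\PM{\kappa}$. Large $\kappa$ give Spreen's theorem and $\kappa=2$ its bounded-complete case. For $\kappa=\omega$ one obtains all Lawson compact L-domains, although some of these have no basis with finite sets of minimal upper bounds. It follows that every Lawson compact L-domain is a projection of a bifinite L-domain.

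The same classification is derived for non-conservative information frames and arbitrary pointed continuous domains. If the sets having a given witness are required to be closed under finite unions, it remains true for L-domains, whereas for arbitrary domains it holds exactly if $\kappa$ is finite or has uncountable cofinality. In particular, a pointed Lawson compact domain need not be a projection of a Lawson compact algebraic domain. It is shown to be such a projection if it is countably based, and to be a retract of such a domain in all cases.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec-intro}

Scott's information systems~\cite{sco82} describe a domain by a small logic. There are tokens, certain finite sets of tokens are declared consistent, and consistent sets entail further tokens. The theories of the logic are the points of the domain. Scott obtained the algebraic bounded-complete domains in this way, and Hoofman~\cite{ho93} the continuous ones.

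In an L-domain, finitely many pieces of information may be combined in several mutually incompatible ways. Spreen~\cite{sp21} accounted for this by attaching to each consistent set a token that witnesses its consistency. What the set entails may depend on the witness. His main theorem says that these \emph{information systems with witnesses} form a category equivalent to that of L-domains. He later showed that without one of the axioms, conservativity, all continuous domains are captured~\cite{sp25}. We refer to the structures of this more general kind as \emph{information frames}.

These theorems leave open how many witnesses a domain requires. Call a set of witnesses for a token set $X$ \emph{complete} if every witness for $X$ is accessible from one of its members. Such a set lists the cases that have to be distinguished when reasoning from $X$, so one wants it to be small, and if possible finite. In Spreen's construction the tokens are the elements of a basis and the witnesses for $X$ are its upper bounds in that basis. This is not optimal. Wang~\cite{wa26} recently found a pointed Lawson compact L-domain in which every basis contains a pair with infinitely many minimal upper bounds in the basis. For that domain no choice of basis leads to finite complete sets. We will see that finite complete sets can nevertheless be achieved.

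Our main result, Theorem~\ref{tm-main}, determines the optimum for every domain. For a cardinal $\kappa\ge2$ we consider a property $\PM{\kappa}$ of domains, which is bounded completeness for $\kappa=2$ and Lawson compactness for $\kappa=\omega$. An L-domain is generated by an information system with complete witness sets of size less than $\kappa$ exactly if it has property $\PM{\kappa}$. For infinite domains the least possible number of tokens is attained at the same time. The same holds for arbitrary pointed domains and information frames. As every domain has property $\PM{\kappa}$ for large $\kappa$, this sharpens the representation theorem of~\cite{sp21} as well as the pointed case of that of~\cite{sp25}. The idea is to let a token carry, besides a domain element, a finite list of assumptions that are slightly stronger than this element. We also answer the question in~\cite{sp21} whether Condition~(BC) of that paper is necessary for bounded completeness: it is not.

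The systems we construct for L-domains are \emph{additive}: if two sets have the same witness, then so has their union. This requirement occurs in~\cite{sp21} in the translation to the disjunctive logic of Chen and Jung~\cite{cj06}. For arbitrary domains it turns out to be a real restriction. Additive frames with fewer than $\kappa$ witnesses capture the projections of algebraic domains with property $\PM{\kappa}$, and these exhaust the domains with property $\PM{\kappa}$ if, and only if, $\kappa$ is finite or of uncountable cofinality (Theorem~\ref{tm-add}). For $\kappa=\omega$ the failure disappears if one assumes a countable basis, or if one allows retracts in place of projections (Theorem~\ref{tm-lawson}).

Several representations of Lawson compact domains are known. In the algebraic case, Lawson compact L-domains were studied by Gunter and Jung~\cite{gj90}; Wang and Li~\cite{wl20} gave a finitary logic for them, and Hou and Shen~\cite{hs26} a Stone duality. A sequent calculus for continuous L-domains is presented in~\cite{wl24}. Closest to our work is Wang's paper~\cite{wa26}. It represents Lawson compact domains by closure spaces subject to an approximate covering condition, and shows that the corresponding exact condition leads to the domains having a basis with property~M. The example mentioned above shows that the latter class is smaller. It answers a question of Jiang, Li and Zhou, who had given a logic for the L-domains with such a basis. We refer to~\cite{wa26} for an account of that work and for a reference to an earlier representation of Lawson compact L-domains by information systems. Our point in the case $\kappa=\omega$ is thus not that these classes have some representation. It is that in Spreen's calculus the exact finiteness condition already captures all their members.

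Section~\ref{sec-dom} fixes the domain-theoretic notions. In Section~\ref{sec-count} we recall information frames, derive the lower bound on the number of witnesses, and set up a general method for building frames. The optimal systems are constructed in Section~\ref{sec-opt}. Additive frames are the subject of Section~\ref{sec-add}. Two remaining questions are stated in the Conclusion.

\section{Domains and their upper bounds}\label{sec-dom}

Our general references are~\cite{aj,gie}. By a \emph{domain} we always mean a continuous directed-complete partial order with a least element $\bot$. Its approximation relation is written $\ll$. The sets $\set{x}{a\ll x}$ are Scott open. If $B$ is a basis, $F$ is finite and $F\ll x$, then $F\ll b\ll x$ for some $b\in B$; this is referred to as \emph{interpolation}. In any preordered set, $\ub(F)$ is the set of upper bounds of $F$.

A domain $D$ is an \emph{L-domain} if every finite $F\subseteq\low z$ has a least upper bound $\bigsqcup^z F$ in $\low z$. In this case
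\begin{equation}\label{eq-loc}
F\subseteq\low y\ \wedge\ y\sqsubseteq z\ \Longrightarrow\ \bigsqcup\nolimits^y F=\bigsqcup\nolimits^z F .
\end{equation}

$D$ is a \emph{retract} of $E$ if there are Scott continuous maps $\iota\colon D\to E$ and $\pi\colon E\to D$ with $\pi\circ\iota=\mathrm{id}$. It is a \emph{projection} of $E$ if, moreover, $\iota\circ\pi\sqsubseteq\mathrm{id}$. In the latter case $\iota(x)\sqsubseteq y$ is equivalent to $x\sqsubseteq\pi(y)$, and therefore $\iota$ preserves compact elements. The ideals of a preordered set $K$ with a least element form an algebraic domain $\Idl(K)$, whose compact elements are the principal ideals.

Throughout, $\kappa$ is a finite or infinite cardinal with $\kappa\ge2$.

\begin{dn}\label{dn-M}
\begin{enumerate}
\item A domain $D$ has \emph{property $\PM{\kappa}$} if for all $a_1\ll b_1,\dots,a_n\ll b_n$ in $D$ there is a set $M\subseteq D$ with $|M|<\kappa$ and
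\[
\ub\{b_1,\dots,b_n\}\subseteq\up M\subseteq\ub\{a_1,\dots,a_n\}.
\]
\item A preordered set $K$ with a least element is \emph{$\kappa$-coherent} if for every $X\fsubset K$ there is a set $H\subseteq K$ with $|H|<\kappa$ and $\ub(X)=\up H$.
\end{enumerate}
\end{dn}

Every domain $D$ has property $\PM{\kappa}$ for $\kappa>|D|$. Other cases are described by the next lemma.

\begin{lem}\label{lem-M}
Let $D$ be a domain.
\begin{enumerate}
\item\label{lem-M-1} $D$ has property $\PM{\omega}$ exactly if it is Lawson compact.
\item\label{lem-M-2} For finite $\kappa$, $D$ has property $\PM{\kappa}$ exactly if the poset $D$ is $\kappa$-coherent. In particular, $\PM{2}$ is bounded completeness.
\item\label{lem-M-3} If $D$ is algebraic, it has property $\PM{\kappa}$ exactly if its poset of compact elements is $\kappa$-coherent.
\end{enumerate}
\end{lem}
\begin{pf}
(\ref{lem-M-1}) By \cite[Corollary~III-5.13]{gie}, the case $n=2$ of $\PM{\omega}$ implies Lawson compactness. Conversely, $\ub\{b_1,\dots,b_n\}$ is Lawson closed, and by interpolation it is covered by the open sets $\set{x}{m\ll x}$ with $m\in\ub\{a_1,\dots,a_n\}$. Take a finite subcover.

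(\ref{lem-M-2}) Clearly $\kappa$-coherence implies $\PM{\kappa}$. Assume $\PM{\kappa}$, and let $F=\{b_1,\dots,b_n\}$ have an upper bound. The tuples $a=(a_1,\dots,a_n)$ with $a_j\ll b_j$ form a directed set. For each of them let $m(a)\in D^{\kappa-1}$ enumerate a set $M$ as in Definition~\ref{dn-M}. By (\ref{lem-M-1}) this net has a cluster point $m$ in the product of the Lawson topologies. Principal filters are closed, so every component of $m$ lies above all $a_j\ll b_j$ and is thus in $\ub(F)$. For $z\in\ub(F)$, the tuples with some component in $\low z$ form a closed set containing every $m(a)$, and hence $m$. So the components of $m$ generate $\ub(F)$.

(\ref{lem-M-3}) For the ``if''-part choose compact elements $c_j$ with $a_j\sqsubseteq c_j\sqsubseteq b_j$, and let $M$ generate their compact upper bounds. For the converse apply $\PM{\kappa}$ with $a_j=b_j$ compact, and replace each $m\in M$ by a compact element below $m$ that is above all $b_j$.
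\end{pf}

\section{Counting witnesses}\label{sec-count}

We first recall the structures of~\cite{sp21,sp25}. Let $A$ be a set of \emph{tokens}, $\bt\in A$, $\Con$ a set of pairs $(i,X)$ with $i\in A$ and $X\fsubset A$, and ${\vdash}\subseteq\Con\times A$. We write $X\in\Con(i)$ for $(i,X)\in\Con$, and then call $i$ a \emph{witness} for $X$. Token $j$ is \emph{accessible} from $i$, written $iRj$, if $\{i\}\in\Con(j)$. For $(i,X)\in\Con$ put
\[
[X]_i=\set{a\in A}{(i,X)\vdash a}.
\]

\begin{dn}\label{dn-fr}
$\AAA=(A,\Con,\vdash,\bt)$ is an \emph{information frame} if for all $i,j\in A$, $X\in\Con(i)$ and $Y\fsubset A$:
\begin{enumerate}
\item\label{ax1} $\{i\}\in\Con(i)$
\item\label{ax2} $Y\subseteq X\Rightarrow Y\in\Con(i)$
\item\label{ax3} $\bt\in[\emptyset]_i$
\item\label{ax4} $Y\subseteq[X]_i\Rightarrow Y\in\Con(i)$
\item\label{ax5} $Y\subseteq X\Rightarrow[Y]_i\subseteq[X]_i$
\item\label{ax6} $Y\subseteq[X]_i\Rightarrow[Y]_i\subseteq[X]_i$
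\item\label{ax7} $iRj\Rightarrow\Con(i)\subseteq\Con(j)$
\item\label{ax8} $iRj\Rightarrow[X]_i\subseteq[X]_j$
\item\label{ax9} $Y\subseteq[X]_i\Rightarrow(\exists(e,Z)\in\Con)\ \{e\}\cup Z\subseteq[X]_i\wedge Y\subseteq[Z]_e$.
\end{enumerate}
The frame is \emph{conservative}, or an \emph{information system with witnesses}, if equality holds in (\ref{ax8}).

A set $x\subseteq A$ is a \emph{state} if every finite subset of $x$ has a witness in $x$, and $x$ is the union of the sets $[X]_i$ with $(i,X)\in\Con$ and $\{i\}\cup X\subseteq x$. The states, ordered by inclusion, form the poset $|\AAA|$.
\end{dn}

In the terminology of~\cite{sp25}, our frames are those with a truth element. Note that $R$ is a preorder. We say that $\AAA$ \emph{generates} $D$ if $|\AAA|\cong D$. The morphisms between frames are the approximable mappings of~\cite{sp21,sp25}. All we need to know about them is contained in the following result.

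\begin{thm}[Spreen \cite{sp21,sp25}]\label{tm-sp}
For an information frame $\AAA$, the poset $|\AAA|$ is a domain in which directed suprema are unions. It is an L-domain if $\AAA$ is conservative. Each $[X]_i$ is a state, and for every state $x$ the sets $[X]_i$ with $\{i\}\cup X\subseteq x$ form a directed family. The assignment $\AAA\mapsto|\AAA|$ extends to a full and faithful functor from frames and approximable mappings to domains and Scott continuous functions.
\end{thm}

\begin{dn}\label{dn-wit}
A set $H$ of witnesses for $X$ is \emph{complete} if for every witness $i$ for $X$ there is some $w\in H$ with $wRi$. A frame is
\begin{enumerate}
\item \emph{$\kappa$-witnessed} if every finite set of tokens has a complete set of fewer than $\kappa$ witnesses, and \emph{finitary} if it is $\omega$-witnessed;
\item \emph{additive} if $X,Y\in\Con(i)$ implies $X\cup Y\in\Con(i)$.
\end{enumerate}
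\end{dn}

Another natural measure is the number of different sets $[X]_i$, for fixed $X$. In a conservative $\kappa$-witnessed frame it is less than $\kappa$. Our lower bound applies to both ways of counting.

\begin{pn}\label{pn-low}
Let $\AAA$ be a frame that is $\kappa$-witnessed, or in which there are fewer than $\kappa$ different sets $[X]_i$, for each $X$. Then $|\AAA|$ has property $\PM{\kappa}$.
\end{pn}
\begin{pf}
Let $x_s\ll y_s$ be states, for $1\le s\le n$. By Theorem~\ref{tm-sp} there are $(i_s,X_s)\in\Con$ with $\{i_s\}\cup X_s\subseteq y_s$ and $x_s\subseteq[X_s]_{i_s}$. Let $X=\bigcup_s(\{i_s\}\cup X_s)$. If $i$ is a witness for $X$, then $i_sRi$, and so $x_s\subseteq[X_s]_i\subseteq[X]_i$ by Axioms~(\ref{ax8}) and~(\ref{ax5}). Moreover, every state $z$ above all $y_s$ contains a witness $i$ for $X$, and then $[X]_i\subseteq z$. Hence the set $M$ of all $[X]_i$ satisfies the two inclusions in Definition~\ref{dn-M}. By Axiom~(\ref{ax8}) the same is true if $i$ only ranges over a complete set of witnesses.
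\end{pf}

Condition~(BC) of~\cite{sp21} requires that $[X]_i$ does not depend on $i$. It implies that $|\AAA|$ is bounded-complete, and the converse was left open there. A small example shows that it fails. So the converse of Proposition~\ref{pn-low} can only hold after a change of frame.

\begin{pn}\label{pn-bc}
There is an information system with witnesses that violates Condition~(BC), although its states form a bounded-complete domain and every token belongs to a state.
\end{pn}
\begin{pf}
Order $A=\{\bt,a,b,i,j\}$ by $\bt<a,b<i,j$, with no further relations, and let $\Con(k)$ consist of the subsets of $\low k$. Put $[X]_k=\low k$ if $k\in\{i,j\}$ and $X$ contains $k$ or both $a$ and $b$. In all other cases put $[X]_k=\{\bt\}$. Axioms~(\ref{ax1})--(\ref{ax7}) are immediate. If $k<l$ and $X\subseteq\low k$, then $[X]_k=\{\bt\}=[X]_l$, which gives (\ref{ax8}) and conservativity. For (\ref{ax9}) take $(e,Z)=(k,\{k\})$ in the first case of the definition and $(\bt,\emptyset)$ in the second. The states are $\{\bt\}$, $\low i$ and $\low j$, but $[\{a,b\}]_i\ne[\{a,b\}]_j$.
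\end{pf}

The frames to be constructed all arise from data of the following kind. Each token $k$ has a value $r(k)$ and holds on an open set $O_k$, which may be much smaller than $\set{x}{r(k)\ll x}$.

\begin{dn}\label{dn-pres}
A \emph{presentation} of a domain $D$ consists of a preordered set $(K,\le)$, an element $\bt\in K$, a map $r\colon K\to D$, and Scott open sets $O_k$, for $k\in K$, such that $O_\bt=D$ and
\begin{enumerate}
\item[(P1)] $k\le l$ implies $r(k)\sqsubseteq r(l)$ and $O_l\subseteq O_k$;
\item[(P2)] $O_k\subseteq\up r(k)$;
\item[(P3)] $r(l)\in O_k$ implies $k\le l$;
\item[(P4)] if $U$ is Scott open and $x\in U$, then $x\in O_k$ and $r(k)\in U$, for some $k$.
\end{enumerate}
\end{dn}

By (P3), $\bt$ is a least element of $K$. For $X\fsubset K$ we write $O_X=\bigcap_{k\in X}O_k$, with $O_\emptyset=D$.

\begin{lem}\label{lem-proj}
Given a presentation, the maps $\iota(x)=\set{k}{x\in O_k}$ and $\pi(J)=\bigsqcup r(J)$ make $D$ a projection of $\Idl(K)$.
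\end{lem}
\begin{pf}
By (P1), $\iota(x)$ is a lower set. If $X\fsubset\iota(x)$, then (P4) gives $l\in\iota(x)$ with $r(l)\in O_X$, and $l\in\ub(X)$ by (P3). So $\iota(x)$ is an ideal. Both maps are Scott continuous. We have $\pi(\iota(x))\sqsubseteq x$ by (P2), and (P4) shows that $\pi(\iota(x))$ is above every $a\ll x$. Thus $\pi(\iota(x))=x$. Finally, if $\pi(J)\in O_k$, then $r(l)\in O_k$ for some $l\in J$, whence $k\in J$ by (P3).
\end{pf}

Call a family $(\Con(l))_{l\in K}$ of collections of finite subsets of $K$ \emph{admissible} if
\begin{enumerate}
\item[(C1)] $\{k\}\in\Con(l)$ exactly if $k\le l$;
\item[(C2)] $Y\subseteq X\in\Con(k)$ and $k\le l$ imply $Y\in\Con(l)$;
\item[(C3)] $r(l)\in O_X$ implies $X\in\Con(l)$.
\end{enumerate}
The \emph{full} family, in which $\Con(l)$ consists of all finite subsets of $\low l$, is admissible by (P3).

\begin{lem}\label{lem-frame}
Let a presentation of $D$ and an admissible family be given. Then there is a relation $\vdash$ such that $\AAA=(K,\Con,\vdash,\bt)$ is a frame generating $D$, and is conservative if $D$ is an L-domain. If the family is the full one and $K$ is $\kappa$-coherent, then $\AAA$ is additive and $\kappa$-witnessed.
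\end{lem}
\begin{pf}
If $X\in\Con(i)$, then $X\subseteq\low i$ and so $r(X)\subseteq\low r(i)$. Put $v(i,X)=\bigsqcup^{r(i)}r(X)$ if $D$ is an L-domain, and $v(i,X)=r(i)$ otherwise. In both cases $v(i,X)\sqsubseteq r(i)=v(i,\{i\})$. Define
\[
(i,X)\vdash a\Longleftrightarrow v(i,X)\in O_a .
\]
Axioms~(\ref{ax1}), (\ref{ax2}) and (\ref{ax7}) follow from (C1) and (C2), Axiom~(\ref{ax3}) from $O_\bt=D$, and (\ref{ax4}) from (C3). Axioms~(\ref{ax5}) and (\ref{ax8}) hold as $v$ is monotone in both arguments. For L-domains, (\ref{eq-loc}) gives equality in (\ref{ax8}). Now let $Y\subseteq[X]_i$, that is, $v(i,X)\in O_Y$. Then $r(Y)\subseteq\low v(i,X)$ by (P2), so $v(i,Y)\sqsubseteq v(i,X)$. This gives (\ref{ax6}). By (P4) there is some $e$ with $v(i,X)\in O_e$ and $r(e)\in O_Y$, and $(e,\{e\})$ is as required in (\ref{ax9}).

We show that the states are the sets $\iota(x)$ of Lemma~\ref{lem-proj}. For $Y\fsubset\iota(x)$, (P4) gives $i\in\iota(x)$ with $r(i)\in O_Y$. Then $Y\in\Con(i)$ and $Y\subseteq[\{i\}]_i$. Moreover, for any $i\in\iota(x)$ and $X\in\Con(i)$ we have $v(i,X)\sqsubseteq r(i)\sqsubseteq x$, and so $[X]_i\subseteq\iota(x)$. Thus $\iota(x)$ is a state. Conversely, a state $z$ is directed with respect to $\le$. Let $x=\bigsqcup r(z)$. If $a\in z$, then $v(i,X)\in O_a$ for some $(i,X)$ with $i\in z$, whence $x\in O_a$. If $x\in O_a$, then $r(i)\in O_a$ for some $i\in z$, whence $a\in[\{i\}]_i\subseteq z$. So $z=\iota(x)$. As $\iota$ is an order embedding, $|\AAA|\cong D$.

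For the full family, the witnesses for $X$ are its upper bounds, and $R$ is $\le$. This proves the last statement.
\end{pf}

\section{Systems with few witnesses}\label{sec-opt}

In this section $D$ is a domain with basis $B$ and property $\PM{\kappa}$. Both of our constructions use tokens $k$ that carry a value $r(k)\in D$ and a finite set $k^*$ of \emph{labels}. Every label $p$ has a \emph{threshold} $p^\infty\in D$, and stands for the assumption that $p^\infty\ll x$. An assumption may be dropped once the value has reached its threshold:
\begin{equation}\label{eq-lab}
\begin{split}
k\le l\ &\Longleftrightarrow\ r(k)\sqsubseteq r(l)\ \wedge\ (\forall p\in k^*\setminus l^*)\ p^\infty\sqsubseteq r(l),\\
O_k&=\set{x\in D}{r(k)\ll x\wedge(\forall p\in k^*)\ p^\infty\ll x}.
\end{split}
\end{equation}
For a finite set $X$ of tokens let $X^*=\bigcup_{k\in X}k^*$.

\begin{lem}\label{lem-lab}
The relation in (\ref{eq-lab}) is a preorder, the sets $O_k$ are Scott open, and (P1)--(P3) hold.
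\end{lem}
\begin{pf}
Let $k\le l\le m$ and $p\in k^*\setminus m^*$. If $p\in l^*$, then $p^\infty\sqsubseteq r(m)$. Otherwise, $p^\infty\sqsubseteq r(l)\sqsubseteq r(m)$. So $\le$ is transitive. If $k\le l$, $x\in O_l$ and $p\in k^*$, then $p\in l^*$ or $p^\infty\sqsubseteq r(l)\ll x$. Either way $p^\infty\ll x$, which gives (P1). The other claims are immediate.
\end{pf}

\subsection{L-domains}\label{ssec-L}

Let $D$ be an L-domain. As labels take the pairs $p=(p^0,p^\infty)$ of elements of $B$ with $p^0\ll p^\infty$. For a finite set $F$ of labels put $F^0=\set{p^0}{p\in F}$ and $F^\infty=\set{p^\infty}{p\in F}$. Define
\[
K=\set{(F,\textstyle\bigsqcup^zF^0)}{F\text{ a finite set of labels},\ z\in\ub(F^\infty)},
\]
with $r(F,c)=c$, $(F,c)^*=F$ and $\bt=(\emptyset,\bot)$. So only those local suprema of $F^0$ are admitted that are compatible with all thresholds.

\begin{lem}\label{lem-Lpres}
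With (\ref{eq-lab}), $K$ is a presentation of $D$. For each $F$ there are fewer than $\kappa$, and at most $|B|$, tokens of the form $(F,c)$.
\end{lem}
\begin{pf}
For (P4), let $x\in U$. Choose $a\ll b\ll x$ with $a,b\in B$ and $a\in U$, and take the token $(\{(a,b)\},a)$.

Let $|M|<\kappa$ and $\ub(F^\infty)\subseteq\up M\subseteq\ub(F^0)$. Every $z\in\ub(F^\infty)$ is above some $m\in M$, and then $\bigsqcup^zF^0=\bigsqcup^mF^0$ by (\ref{eq-loc}). Similarly, $F^0\ll b\ll z$ for some $b\in B$, and $\bigsqcup^zF^0=\bigsqcup^bF^0$.
\end{pf}

\begin{lem}\label{lem-Lsup}
Let $X\fsubset K$, $F=X^*$ and $l\in\ub(X)$. Then $F^0\subseteq\low r(l)$, and $w=(F,\bigsqcup^{r(l)}F^0)$ is a token. It is a least upper bound of $X$ in $\low l$.
\end{lem}
\begin{pf}
Let $l=(G,d)$, where $d=\bigsqcup^zG^0$ and $z\in\ub(G^\infty)$. Consider $p\in F$. If $p\in G$, then $p^0\sqsubseteq d$ and $p^\infty\sqsubseteq z$. If not, then $p^\infty\sqsubseteq d$, as $l\in\ub(X)$, and the same two inequalities follow. Hence $F^0\subseteq\low d$ and $z\in\ub(F^\infty)$. By (\ref{eq-loc}), $c=\bigsqcup^dF^0$ equals $\bigsqcup^zF^0$. So $w=(F,c)$ is a token, and $w\le l$.

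Let $(F_1,c_1)\in X$. As $c_1$ is a local supremum of $F_1^0$ and $c_1\sqsubseteq d$, two applications of (\ref{eq-loc}) give
\[
c_1=\bigsqcup\nolimits^{c_1}F_1^0=\bigsqcup\nolimits^{d}F_1^0\sqsubseteq c .
\]
Since $F_1\subseteq F$, it follows that $(F_1,c_1)\le w$. Finally, if $l'\le l$ is another upper bound of $X$, then by (\ref{eq-loc}) the construction applied to $l'$ yields the same token $w$. So $w\le l'$.
\end{pf}

\begin{pn}\label{pn-L}
$K$ is $\kappa$-coherent, $|K|\le|B|+\aleph_0$, and $\Idl(K)$ is an L-domain. If $\kappa\le\omega$, then $\Idl(K)$ is bifinite.
\end{pn}
\begin{pf}
By Lemma~\ref{lem-Lsup}, $\ub(X)$ is generated by its members of the form $(X^*,c)$. So the first two claims follow from Lemma~\ref{lem-Lpres}. If $J$ is an ideal and $X\fsubset J$, the token $w$ of Lemma~\ref{lem-Lsup} is the same for all $l\in J\cap\ub(X)$. Thus finite subsets of $J$ have least upper bounds in $J$, and the ideals contained in $J$ form a complete lattice.

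Let $\kappa\le\omega$. For a finite set $G$ of labels, the tokens $k$ with $k^*\subseteq G$ form a finite set $N$, and for each $X\subseteq N$ the set $\ub(X)$ is generated by elements of $N$. Every finite set of tokens is contained in such an $N$. This is the usual characterisation of bifiniteness by compact elements~\cite[Section~4.2]{aj}.
\end{pf}

\subsection{Arbitrary domains}\label{ssec-gen}

Without local suprema, passing to a small set of upper bounds loses some information each time. We therefore provide every label with an infinite supply of intermediate elements.

A label is now a triple $p=(a,b,n)$ with $a,b\in B$, $a\ll b$ and $n\in\omega$. The number $n$ is its \emph{rank}. By interpolation, fix for each label a sequence
\[
a=p^0\ll p^1\ll p^2\ll\cdots\ll p^\infty=b .
\]
For a finite set $F$ of labels put $Q_n(F)=\ub\set{p^n}{p\in F}$. These sets decrease as $n$ or $F$ grows.

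\begin{lem}\label{lem-cover}
For every finite set $F$ of labels and every $n$ there is a set $C(F,n)$ of fewer than $\kappa$ labels, all of rank $n$, such that
\begin{enumerate}
\item $q^0\in Q_n(F)$, for all $q\in C(F,n)$;
\item for every $x\in Q_{n+1}(F)$ there is some $q\in C(F,n)$ with $q^\infty\ll x$.
\end{enumerate}
\end{lem}
\begin{pf}
Put $C(\emptyset,n)=\{(\bot,\bot,n)\}$. For nonempty $F$ choose $u_p$ with $p^n\ll u_p\ll p^{n+1}$, for $p\in F$, and then $M$ with $|M|<\kappa$ and $Q_{n+1}(F)\subseteq\up M\subseteq\ub\set{u_p}{p\in F}$. For each $m\in M$ pick $a,b\in B$ with $\set{p^n}{p\in F}\ll a\ll b\ll m$, and put $(a,b,n)$ into $C(F,n)$.
\end{pf}

Fix such sets, with $C(\emptyset,n)$ as in the proof. Let $T$ be the set of all pairs $(F,q)$ with $q\in C(F,n)$ for some $n$. We call $n$ the rank of this token. Put
\[
r(F,q)=q^0,\qquad(F,q)^*=F\cup\{q\},\qquad\bt=(\emptyset,(\bot,\bot,0)),
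\]
and use (\ref{eq-lab}) again. For $X\fsubset T$ let $H_n(X)=\set{(X^*,q)}{q\in C(X^*,n)}$.

\begin{lem}\label{lem-key}
Let $X\fsubset T$ and $n\in\omega$.
\begin{enumerate}
\item\label{key1} $H_n(X)\subseteq\ub(X)$.
\item\label{key2} If $l\in\ub(X)$ and $r(l)\in Q_{n+1}(X^*)$, then $w\le l$ for some $w\in H_n(X)$.
\item\label{key3} If $x\in O_X$, then $x\in O_w$ for some $w\in H_n(X)$.
\item\label{key4} If $p$ is a label with $p^\infty\ll x$, then there is a token $k=(\{p\},q)$ of rank $n$ with $x\in O_k$ and $p^0\sqsubseteq r(k)$.
\end{enumerate}
\end{lem}
\begin{pf}
(\ref{key1}) Let $k=(G,p)\in X$ and $q\in C(X^*,n)$. Then $k^*\subseteq X^*$, and $r(k)=p^0\sqsubseteq p^n\sqsubseteq q^0$ because $p\in X^*$.

(\ref{key2}) Choose $q\in C(X^*,n)$ with $q^\infty\ll r(l)$. As $l\in\ub(X)$, we also have $p^\infty\sqsubseteq r(l)$ for all $p\in X^*\setminus l^*$. Hence $(X^*,q)\le l$.

(\ref{key3}) Here $x\in Q_{n+1}(X^*)$. Choose $q\in C(X^*,n)$ with $q^\infty\ll x$.

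(\ref{key4}) Argue as in (\ref{key3}), with $\{p\}$ in place of $X^*$, and note that $p^0\sqsubseteq p^n\sqsubseteq q^0$.
\end{pf}

We now let the rank of a token be the number of assumptions it inherits. Set
\[
K'=\set{(F,q)\in T}{q\in C(F,|F|)},\qquad H(X)=H_{|X^*|}(X).
\]
For $l\in K'$ and $X\fsubset K'$, let $X\in\Con(l)$ if $X=\{k\}$ with $k\le l$, or if $w\le l$ for some $w\in H(X)$. Observe that $H(X)\subseteq K'$ and $H(\emptyset)=\{\bt\}$.

\begin{pn}\label{pn-gen}
$K'$ is a presentation of $D$ with $|K'|\le|B|+\aleph_0$. The family $\Con$ is admissible, and the resulting frame is $\kappa$-witnessed.
\end{pn}
\begin{pf}
If $x\in U$ and $U$ is Scott open, there is a label $p$ with $p^0\in U$ and $p^\infty\ll x$. So (P4) follows from Lemma~\ref{lem-key}(\ref{key4}) with $n=1$. The bound on $|K'|$ is clear. Condition~(C1) follows from Lemma~\ref{lem-key}(\ref{key1}), and (C3) from Lemma~\ref{lem-key}(\ref{key3}) and (P3).

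As to (C2), the sets $\Con(l)$ grow with $l$ and contain $\emptyset$. So it suffices to show that for $Y\subseteq X$ each $w\in H(X)$ is above a member of $H(Y)$. If $Y^*=X^*$, then $w\in H(Y)$. Otherwise $|X^*|\ge|Y^*|+1$, and therefore
\[
r(w)\in Q_{|X^*|}(X^*)\subseteq Q_{|Y^*|+1}(Y^*).
\]
Since $w\in\ub(Y)$, Lemma~\ref{lem-key}(\ref{key2}) applies.

By (C1), accessibility is $\le$. Hence $\{k\}$ is a complete set of witnesses for $\{k\}$, and $H(X)$ is one for every $X$ that is not a singleton.
\end{pf}

\subsection{The equivalence of categories}

The results obtained so far combine to give our main theorem.

\begin{thm}\label{tm-main}
Let $\kappa\ge2$ be a cardinal and $D$ a domain with basis $B$.
\begin{enumerate}
\item\label{main1} $D$ is generated by a $\kappa$-witnessed information system with witnesses if, and only if, $D$ is an L-domain with property $\PM{\kappa}$. The system can be chosen additive.
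\item\label{main2} $D$ is generated by a $\kappa$-witnessed information frame if, and only if, $D$ has property $\PM{\kappa}$.
\end{enumerate}
In both cases $|B|+\aleph_0$ tokens suffice. The categories of $\kappa$-witnessed information systems with witnesses and of $\kappa$-witnessed information frames are equivalent to the categories of L-domains with property $\PM{\kappa}$ and of domains with property $\PM{\kappa}$, respectively.
\end{thm}
\begin{pf}
The ``only if''-parts follow from Theorem~\ref{tm-sp} and Proposition~\ref{pn-low}. For the ``if''-part of (\ref{main1}), apply Lemma~\ref{lem-frame} to the presentation of Section~\ref{ssec-L} with the full family, and use Proposition~\ref{pn-L}. For that of (\ref{main2}) use Proposition~\ref{pn-gen}. The full and faithful functor of Theorem~\ref{tm-sp} thus restricts to essentially surjective functors between the full subcategories in question.
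\end{pf}

So the least $\kappa$ for which $D$ has property $\PM{\kappa}$ is the exact bound on the number of witnesses. If $D$ is infinite and $B$ has least possible size, the number of tokens is optimal as well. Indeed, a frame generating $D$ has an infinite token set $A$, and the sets $[X]_i$ form a basis of size at most $|A|$.

\begin{cor}\label{cor-fin}
Finitary information systems with witnesses capture exactly the Lawson compact L-domains, and finitary information frames exactly the Lawson compact domains.
\end{cor}

With Lemmas~\ref{lem-M} and \ref{lem-proj}, Proposition~\ref{pn-L} also has a purely domain-theoretic consequence.

\begin{cor}\label{cor-proj}
Every L-domain with property $\PM{\kappa}$ is a projection of an algebraic L-domain with property $\PM{\kappa}$. Every Lawson compact L-domain is a projection of a bifinite L-domain, which can be chosen countably based if the given domain is.
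\end{cor}

Gunter and Jung~\cite{gj90} constructed a countably based bifinite L-domain of which every countably based bifinite L-domain is a projection. By the corollary, it has this universal property for all countably based Lawson compact L-domains. The next result shows that, in the countable case, finitary systems are all one needs if function spaces are to be formed.

\begin{cor}\label{cor-ccc}
The category of countable finitary information systems with witnesses is equivalent to the largest Cartesian closed full subcategory of the category of countably based L-domains.
\end{cor}
\begin{pf}
The L-domains form a Cartesian closed category~\cite{ju89}. The countably based FS-domains form the largest Cartesian closed full subcategory of the countably based domains~\cite{ju90,aj}. In both cases products and exponentials are the usual ones, so the category in question consists of the countably based L-domains that are FS-domains. Now, FS-domains are Lawson compact, and retracts of bifinite domains are FS-domains~\cite[Section~4.2]{aj}. By Corollary~\ref{cor-proj} we thus obtain exactly the countably based Lawson compact L-domains, and Theorem~\ref{tm-main} applies.
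\end{pf}

\section{Additive frames}\label{sec-add}

Theorem~\ref{tm-main} provides additive systems for L-domains only. We will now determine when additivity can be achieved for all domains.

\subsection{Projections of algebraic domains}

\begin{pn}\label{pn-add}
For a domain $D$ the following statements are equivalent:
\begin{enumerate}
\item\label{add1} $D$ is generated by an additive $\kappa$-witnessed frame.
\item\label{add2} $D$ has a $\kappa$-coherent presentation.
\item\label{add3} $D$ is a projection of an algebraic domain with property $\PM{\kappa}$.
\end{enumerate}
\end{pn}
\begin{pf}
Statement~(\ref{add2}) implies (\ref{add1}) by Lemma~\ref{lem-frame}, and (\ref{add3}) by Lemmas~\ref{lem-proj} and \ref{lem-M}(\ref{lem-M-3}). If (\ref{add3}) holds via $\iota$ and $\pi$, let $K$ consist of the compact elements of the algebraic domain, and put $r(k)=\pi(k)$ and $O_k=\set{x}{k\sqsubseteq\iota(x)}$. Then (P1) is clear, (P2) and (P4) follow from $\pi\circ\iota=\mathrm{id}$, and (P3) from $\iota\circ\pi\sqsubseteq\mathrm{id}$. So (\ref{add2}) holds.

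It remains to derive (\ref{add2}) for $D=|\AAA|$, with $\AAA$ additive and $\kappa$-witnessed. By additivity, $\Con(i)$ consists of all finite subsets of $A_i=\set{a}{aRi}$. For $X\in\Con(i)$ let $\cl_i(X)$ be the least set $Z$ with $X\subseteq Z\subseteq A_i$ such that $[Y]_i\subseteq Z$ for all $Y\fsubset Z$. It exists by Axiom~(\ref{ax4}). On $K=\Con$ define
\begin{align*}
(i,X)\le(j,Y)\ &\Longleftrightarrow\ iRj\wedge X\subseteq\cl_j(Y),\\
r(i,X)&=\textstyle\bigcup\set{[Y]_i}{Y\fsubset\cl_i(X)},\\
O_k&=\set{x\in|\AAA|}{(\exists(j,Y)\ge k)\ \{j\}\cup Y\subseteq x}.
\end{align*}
The union is directed by Axiom~(\ref{ax5}), so $r(i,X)$ is a state. It is contained in $\cl_i(X)$. If $(i,X)\le(j,Y)$, then $\cl_i(X)\subseteq\cl_j(Y)$ and $r(i,X)\subseteq r(j,Y)$, by Axiom~(\ref{ax8}). Hence $\le$ is a preorder and (P1) holds. The sets $O_k$ are Scott open, and $O_{(\bt,\emptyset)}=|\AAA|$ by Axioms~(\ref{ax3}) and (\ref{ax4}).

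If a state $x$ contains $\{j\}\cup Y$, it contains $\cl_j(Y)$. This gives (P2). If $\{j\}\cup Y\subseteq r(i,X)$, then $\{j\}\cup Y\subseteq\cl_i(X)\subseteq A_i$, so $(j,Y)\le(i,X)$. This gives (P3). Condition~(P4) follows from Theorem~\ref{tm-sp}, as $[X]_i\subseteq r(i,X)$.

Finally, let $(i_1,X_1),\dots,(i_n,X_n)\in K$ and $X=\bigcup_sX_s$. Let $H$ be a complete set of fewer than $\kappa$ witnesses for $X\cup\{i_1,\dots,i_n\}$. The pairs $(w,X)$ with $w\in H$ are upper bounds of the given ones. If $(j,Y)$ is any upper bound, then $X\cup\{i_1,\dots,i_n\}\subseteq A_j$. So $wRj$ for some $w\in H$, and $(w,X)\le(j,Y)$.
\end{pf}

\begin{lem}\label{lem-pos}
If $\kappa$ is finite or has uncountable cofinality, every domain $D$ with property $\PM{\kappa}$ has a $\kappa$-coherent presentation.
\end{lem}
\begin{pf}
For finite $\kappa$ take $K=D$, $r=\mathrm{id}$ and $O_k=\set{x}{k\ll x}$, and use Lemma~\ref{lem-M}(\ref{lem-M-2}).

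In the other case let a token $k$ consist of an element $r(k)$ and a sequence $(k_n)_{n\in\omega}$ in $D$ with $r(k)\sqsubseteq k_{n+1}\ll k_n$ for all $n$. The set $O_k=\bigcup_n\up k_n$ is Scott open. Let $k\le l$ if $k=l$ or $r(l)\in O_k$, and let all entries of $\bt$ be $\bot$. This is a preorder satisfying (P1)--(P3). For (P4) choose $r(k)\in U$ with $r(k)\ll x$ and interpolate repeatedly.

Let $X$ be a finite set of tokens. For each $n$ choose $M_n$ of size less than $\kappa$ with
\[
\ub\set{k_n}{k\in X}\subseteq\up M_n\subseteq\ub\set{k_{n+1}}{k\in X}.
\]
Then $M=\bigcup_nM_n$ has size less than $\kappa$, and $O_X=\up M$. For $m\in M$, (P4) gives a token $w_m$ with $m\in O_{w_m}$ and $r(w_m)\in O_X$. It is an upper bound of $X$. Every upper bound $l\notin X$ of $X$ satisfies $r(l)\in O_X=\up M$, and is therefore above some $w_m$. So $\ub(X)$ is generated by the $w_m$ together with $X\cap\ub(X)$.
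\end{pf}

\subsection{Countable cofinality}

Let $\kappa$ be an infinite cardinal of cofinality $\omega$. We construct a domain $D_\kappa$ for which the conclusion of Lemma~\ref{lem-pos} fails.

Choose $\delta\colon\kappa\to(0,1]$ so that $\set{\xi}{\delta(\xi)\ge\varepsilon}$ has size less than $\kappa$, for every $\varepsilon>0$. On $S=\kappa\cup\{*\}$ define a metric by $d(\xi,*)=\delta(\xi)$ and $d(\xi,\eta)=\delta(\xi)+\delta(\eta)$, for distinct $\xi,\eta\in\kappa$. It is complete, because a Cauchy sequence is eventually constant or converges to $*$.

The \emph{formal balls} of a complete metric space $S'$ are the pairs $(x,\rho)$ of a centre $x\in S'$ and a radius $\rho\in[0,\infty)$, ordered by
\[
(x,\rho)\sqsubseteq(y,\sigma)\Longleftrightarrow d(x,y)\le\rho-\sigma .
\]
As shown by Edalat and Heckmann~\cite{eh98}, they form a continuous directed-complete partial order, in which $\ll$ is given by strict inequality and the radius of a directed supremum is the infimum of the radii. Let $\mathbf{B}(S')$ be the domain obtained by adding a least element $\bot$ of radius $\infty$. Every pair $(x,\infty)$ denotes $\bot$.

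For ordinals $\alpha\le\omega_1$ put $S_\alpha=S$ if $\alpha$ is $0$ or a successor, and $S_\alpha=\{*\}$ otherwise. A \emph{node} is a sequence $\nu$ of length $|\nu|\le\omega_1$ with $\nu(\alpha)\in S_\alpha$ for $\alpha<|\nu|$. It is \emph{isolated} if its length is $0$ or a successor. We write $\mu\preceq\nu$ if $\mu$ is an initial segment of $\nu$. Let
\[
D_\kappa=\set{(\nu,b)}{\nu\text{ a node},\ b\in\mathbf{B}(S_{|\nu|})}.
\]
For $z=(\nu,b)$ let $\nd z=\nu$, and let $\rad z$ be the radius of $b$. For $\mu\preceq\nu$ define the ball $z|\mu$ to be $b$ if $\mu=\nu$, and $(\nu(|\mu|),\rad z)$ otherwise. Set
\[
(\mu,a)\sqsubseteq z\Longleftrightarrow\mu\preceq\nd z\ \wedge\ a\sqsubseteq z|\mu .
\]
Directly from the definition we get
\begin{equation}\label{eq-res}
z\sqsubseteq z'\ \Longrightarrow\ \rad z\ge\rad z'\ \wedge\ (\forall\mu\preceq\nd z)\ z|\mu\sqsubseteq z'|\mu .
\end{equation}
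It follows that $\sqsubseteq$ is a partial order. Its least element is $(\emptyset,\bot)$. For isolated $\mu\preceq\nd z$ and $\varepsilon>0$, let $z_{\mu,\varepsilon}$ be the element with node $\mu$ whose ball is $z|\mu$ with the radius increased by $\varepsilon$.

\begin{lem}\label{lem-dom}
$D_\kappa$ is a domain. For each $z$, the elements $z_{\mu,\varepsilon}$ approximate $z$ and form a directed set with supremum $z$. For isolated $\mu$, the element $(\mu,\bot)$ is compact.
\end{lem}
\begin{pf}
Let $Z$ be directed. The nodes of its members form a chain. Let $\nu$ be their union and $\rho$ the infimum of the radii. If $\nu$ occurs in $Z$, the members with node $\nu$ are cofinal. Then $Z$ has supremum $(\nu,b)$, where $b$ is the supremum of their balls. If $\nu$ does not occur, its length is a limit, and the supremum is $s=(\nu,(*,\rho))$. Indeed, each $(\mu,a)\in Z$ is below some $z'\in Z$ with a longer node, so $a\sqsubseteq z'|\mu\sqsubseteq s|\mu$. On the other hand, every upper bound of $Z$ has a node extending $\nu$ and radius at most $\rho$, and so is above $s$.

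Let $\mu\preceq\nu$ be isolated. In both cases the $z\in Z$ with $\mu\preceq\nd z$ are cofinal in $Z$, and $(\bigsqcup Z)|\mu$ is the supremum of their balls $z|\mu$. For $\mu=\nu$ this is the first case above. For $\mu\ne\nu$ these balls eventually have centre $\nu(|\mu|)$, and their radii have infimum $\rho$. With (\ref{eq-res}) we conclude that $(\mu,a)\ll z$ whenever $\mu\preceq\nd z$ is isolated and $a\ll z|\mu$. This applies to $z_{\mu,\varepsilon}$, and it shows that $(\mu,\bot)$ is compact. The elements $z_{\mu,\varepsilon}$ increase as $\mu$ gets longer and $\varepsilon$ smaller. By our description of suprema, their supremum is $z$.
\end{pf}

The elements with an isolated node and a rational or infinite radius form a basis. Its size is $\kappa^{\aleph_0}$.

\begin{lem}\label{lem-DM}
$D_\kappa$ has property $\PM{\kappa}$.
\end{lem}
\begin{pf}
Let $a_j\ll b_j$ for $1\le j\le n$. We may assume that $n\ge1$ and that the $b_j$ have an upper bound. Choose isolated nodes $\mu_j$ and $\varepsilon>0$ with $a_j\sqsubseteq(b_j)_{\mu_j,\varepsilon}$ for all $j$. The $\mu_j$ form a chain; let $\mu$ be the longest. If all $b_j$ have infinite radius, $M=\{(\mu,\bot)\}$ is as required.

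Otherwise there is a finite bound on the radii of all $z\in\ub\{b_1,\dots,b_n\}$. For such $z$ we have
\[
a_j\sqsubseteq(b_j)_{\mu_j,\varepsilon}\sqsubseteq z_{\mu_j,\varepsilon}\sqsubseteq z_{\mu,\varepsilon},
\]
by (\ref{eq-res}). Let $z|\mu=(x,\rho)$. Choose $y\in\{*\}\cup\set{\xi}{\delta(\xi)\ge\varepsilon/3}$ with $d(x,y)\le\varepsilon/3$, and an integer multiple $\sigma$ of $\varepsilon/3$ in $[\rho+\varepsilon/3,\rho+2\varepsilon/3]$. Then $z_{\mu,\varepsilon}\sqsubseteq(\mu,(y,\sigma))\sqsubseteq z$. Let $M$ consist of the elements $(\mu,(y,\sigma))$ obtained in this way. There are fewer than $\kappa$ possibilities for $y$ and finitely many for $\sigma$.
\end{pf}

\begin{lem}\label{lem-noproj}
$D_\kappa$ is not a projection of an algebraic domain with property $\PM{\kappa}$.
\end{lem}
\begin{pf}
Assume that it is a projection of such a domain $E$, via $\iota$ and $\pi$. Let $z_0=(\emptyset,(*,2))$. As $\pi(\iota(z_0))=z_0$, there is a compact $k\sqsubseteq\iota(z_0)$ such that $\pi(k)$ has finite radius. For each node $\nu$ put
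\[
\tau(\nu)=\sup\set{\rad\pi(y)}{k\sqsubseteq y\wedge\nu\preceq\nd\pi(y)}.
\]
The set on the right is bounded by $\rad\pi(k)$. It is not empty, since $z_0\sqsubseteq(\nu,(*,1))$ and so $y=\iota(\nu,(*,1))$ qualifies. Thus $\tau(\nu)$ is a real number, and it does not increase when $\nu$ is extended.

We claim that every isolated node $\nu$ has a one-step extension $\nu'$ with $\tau(\nu')<\tau(\nu)$. The element $c=\iota(\nu,\bot)$ is compact, and $c\sqsubseteq y$ holds exactly if $\nu\preceq\nd\pi(y)$. By property $\PM{\kappa}$, $\ub\{k,c\}=\up M$ for some $M$ of size less than $\kappa$. For $m\in M$ the ball $\pi(m)|\nu$ has radius at most $\tau(\nu)$. Let $x_m$ be its centre. Choose $\xi\in\kappa$ different from all $x_m$, and let $\nu'$ be $\nu$ followed by $\xi$. Suppose that $k\sqsubseteq y$ and $\nu'\preceq\nd\pi(y)$. Then $m\sqsubseteq y$ for some $m\in M$, so by (\ref{eq-res})
\[
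\pi(m)|\nu\sqsubseteq\pi(y)|\nu=(\xi,\rad\pi(y)).
\]
Hence $\rad\pi(y)\le\tau(\nu)-d(x_m,\xi)\le\tau(\nu)-\delta(\xi)$. This proves the claim.

Now build an increasing sequence of nodes $\nu_\alpha$ of length $\alpha$, for $\alpha<\omega_1$. Extend isolated nodes according to the claim, extend the other nodes by $*$, and take unions at limits. The real intervals $(\tau(\nu_{\alpha+1}),\tau(\nu_\alpha))$, with $\alpha$ a countable successor, are nonempty and pairwise disjoint. This is impossible, as each of them contains a rational number.
\end{pf}

Together with Proposition~\ref{pn-add} and Lemma~\ref{lem-pos}, the last three lemmas settle the question for all cardinals.

\begin{thm}\label{tm-add}
For a cardinal $\kappa\ge2$ the following statements are equivalent:
\begin{enumerate}
\item Every domain with property $\PM{\kappa}$ is generated by an additive $\kappa$-witnessed information frame.
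\item Every domain with property $\PM{\kappa}$ is a projection of an algebraic domain with property $\PM{\kappa}$.
\item $\kappa$ is finite or has uncountable cofinality.
\end{enumerate}
\end{thm}

\subsection{Lawson compact domains}

The Lawson compact domain $D_\omega$ has a basis of size $2^{\aleph_0}$, and the proof of Lemma~\ref{lem-noproj} used that $\iota$ preserves compact elements. We will see that both the uncountability and the restriction to projections are essential.

Let $D$ be Lawson compact with basis $B$. We use the labels and the token set $T$ of Section~\ref{ssec-gen}, for $\kappa=\omega$. Call a set $\Phi$ of labels \emph{thin} if it has finitely many members of each rank. For such $\Phi$ let $\overline\Phi$ be the least superset of $\Phi$ that contains $C(F,n)$ whenever $F\fsubset\overline\Phi$ and all labels in $F$ have rank less than $n$. Let $K_\Phi$ consist of the tokens $(F,q)$ with $q\in C(F,n)$, for these $F$ and $n$. Clearly $\bt\in K_\Phi$, and $K_\Phi$ grows with $\Phi$.

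\begin{lem}\label{lem-thin}
For thin $\Phi$, the set $K_\Phi$ is countable and $\omega$-coherent. Moreover, $\set{k\in K_\Phi}{x\in O_k}$ is directed, for every $x\in D$.
\end{lem}
\begin{pf}
By induction on $n$, both $\overline\Phi$ and $K_\Phi$ have finitely many members of rank $n$. Let $X\fsubset K_\Phi$, and let $n$ exceed the ranks of all labels in $X^*$. As $X^*\subseteq\overline\Phi$, we have $H_n(X)\subseteq K_\Phi$. So directedness follows from Lemma~\ref{lem-key}(\ref{key1},\ref{key3}).

Let $l=(G,q)$ be an upper bound of $X$ of rank $m>n$, and let $p\in X^*$. Then $p\ne q$, since the ranks differ. If $p\in G$, then $p^{n+1}\sqsubseteq p^m\sqsubseteq r(l)$. Otherwise $p\notin l^*$, so $p^\infty\sqsubseteq r(l)$. Thus $r(l)\in Q_{n+1}(X^*)$, and by Lemma~\ref{lem-key}(\ref{key2}) $l$ is above a member of $H_n(X)$. The upper bounds of $X$ in $K_\Phi$ are therefore generated by the finitely many among them of rank at most $n$.
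\end{pf}

For uncountable $B$, the sets $K_\Phi$ have to be combined. We do this with monotone families indexed by finite sets, adapting a device from Jung's treatment of retracts of bifinite domains~\cite[Chapter~4]{ju89}.

From now on $\Phi$ and $\Psi$ range over finite sets of labels. A \emph{family} is a monotone map $f$ with $f(\Phi)\in K_\Phi$ for all $\Phi$, which has a \emph{support}, that is, some $\Psi$ with $f(\Phi)=f(\Phi\cap\Psi)$ for all $\Phi$. Finite supersets of supports are supports. Let $\widehat K$ be the set of all families, preordered pointwise. The constant family $\bt$ is a least element.

\begin{lem}\label{lem-fam}
$\widehat K$ is $\omega$-coherent, and $D$ is a retract of $\Idl(\widehat K)$.
\end{lem}
\begin{pf}
Let $f_1,\dots,f_n$ have the common support $\Psi$. Consider the following procedure. By recursion on $\Phi\subseteq\Psi$, choose $g(\Phi)$ to be an upper bound in $K_\Phi$ of
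\begin{equation}\label{eq-rec}
\{f_1(\Phi),\dots,f_n(\Phi)\}\cup\set{g(\Phi')}{\Phi'\subsetneq\Phi},
\end{equation}
and then put $g(\Phi)=g(\Phi\cap\Psi)$ for all other $\Phi$. Whenever these choices can be made, $g$ is a family above $f_1,\dots,f_n$.

By Lemma~\ref{lem-thin} we can fix, for each finite subset of each $K_\Phi$, a finite set generating its upper bounds. If the choices are restricted to these sets, only finitely many $g$ can result. Let $h$ be any family above $f_1,\dots,f_n$. As long as $g(\Phi')\le h(\Phi')$ for all $\Phi'\subsetneq\Phi$, the token $h(\Phi)$ is an upper bound of (\ref{eq-rec}). So the restricted choices can be made with $g(\Phi)\le h(\Phi)$, for all $\Phi\subseteq\Psi$. For arbitrary $\Phi$ we then have $g(\Phi)\le h(\Phi\cap\Psi)\le h(\Phi)$. This proves $\omega$-coherence.

For a family $f$ with support $\Psi$ let $\hat r(f)=r(f(\Psi))$. This is the greatest of the elements $r(f(\Phi))$, so $\hat r$ is well defined and monotone. Put
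\[
\iota(x)=\set{f\in\widehat K}{(\forall\Phi)\ x\in O_{f(\Phi)}},\qquad\pi(J)=\bigsqcup\hat r(J).
\]
By (P1), $\iota(x)$ is a lower set. If $f_1,\dots,f_n\in\iota(x)$, the second part of Lemma~\ref{lem-thin} allows us to carry out the above procedure with $x\in O_{g(\Phi)}$ at each step. Thus $\iota(x)$ is an ideal. The map $\pi$ is Scott continuous, and so is $\iota$, because a family takes only finitely many values.

By (P2), $\pi(\iota(x))\sqsubseteq x$. Conversely, let $a\ll x$, and choose a label $p$ with $a\sqsubseteq p^0$ and $p^\infty\ll x$. Lemma~\ref{lem-key}(\ref{key4}), with $n$ greater than the rank of $p$, gives $k\in K_{\{p\}}$ with $x\in O_k$ and $a\sqsubseteq r(k)$. Let $f(\Phi)=k$ if $p\in\Phi$, and $f(\Phi)=\bt$ otherwise. Then $f\in\iota(x)$ and $a\sqsubseteq\hat r(f)$. Hence $\pi(\iota(x))=x$.
\end{pf}

\begin{thm}\label{tm-lawson}
Let $D$ be a Lawson compact domain.
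\begin{enumerate}
\item\label{law1} $D$ is a retract of a Lawson compact algebraic domain.
\item\label{law2} If $D$ has a countable basis, it is generated by a countable additive finitary information frame, and it is a projection of a countably based Lawson compact algebraic domain.
\end{enumerate}
On the other hand, there is a Lawson compact domain with a basis of size $2^{\aleph_0}$ that is not a projection of any Lawson compact algebraic domain.
\end{thm}
\begin{pf}
Statement~(\ref{law1}) follows from Lemmas~\ref{lem-fam} and \ref{lem-M}. For (\ref{law2}), let $(a_n,b_n)_{n\in\omega}$ enumerate the pairs $a\ll b$ in a countable basis. The set $\Theta=\set{(a_n,b_n,n)}{n\in\omega}$ is thin. By Lemma~\ref{lem-key}(\ref{key4}), $K_\Theta$ satisfies (P4). So it is a countable $\omega$-coherent presentation, by Lemmas~\ref{lem-lab} and \ref{lem-thin}. Now apply Lemmas~\ref{lem-frame}, \ref{lem-proj} and \ref{lem-M}. The last statement holds for $D_\omega$.
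\end{pf}

\section{Conclusion}\label{sec-conc}

The number of witnesses that a domain requires is an order-theoretic invariant: it is given by the least $\kappa$ for which the domain has property $\PM{\kappa}$. The equivalences of~\cite{sp21} and, for pointed domains, of~\cite{sp25} hold at each level of this scale. One witness corresponds to bounded completeness, and finitely many to Lawson compactness. To reach the optimum, one has to use more tokens than the elements of a basis, by letting each token record the assumptions under which it was formed.

For L-domains, additivity comes at no cost. For arbitrary domains it is a restriction exactly at the infinite cardinals of countable cofinality. Two questions about this exceptional case are not settled here. The domain $D_\omega$ has a basis of size $\aleph_1$ if the Continuum Hypothesis holds; we do not know whether an example of that size exists without additional set-theoretic assumptions. Nor do we know whether Theorem~\ref{tm-lawson}(\ref{law1}) has an analogue for uncountable $\kappa$ of countable cofinality.

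\end{document}
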